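\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Build}{\textsc{Build}}

\begin{document}
\title{Ramsey coresets: linear-time $(2+\eps)$-approximations \\ for unit disk graphs and a matching lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The shifting coresets method approximates the maximum-weight independent set and the minimum dominating set of a unit disk graph within a factor of $4+\eps$ in linear time. We lower both ratios to $2+\eps$, with the same running time and in the same model of computation. The best ratios previously known in near-linear time were about $2.16$ and $4+\eps$, respectively. Both algorithms use one new coreset of constant size, which is defined by a Ramsey-type property and is built deterministically in linear time. The constant $2$ is optimal for algebraic computation trees: for either problem, any smaller ratio requires $\Omega(n\log n)$ operations, even on inputs of constant diameter.
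\end{abstract}

\section{Introduction}\label{s:intro}

When a problem admits an approximation scheme that is too slow for large inputs, it is natural to fix the running time and ask for the best attainable ratio. This paper studies that question for linear time and two classical problems on unit disk graphs. Its starting point is the \emph{shifting coresets method} of da Fonseca, Pereira de S\'a and de Figueiredo~\cite{source}, which attains the ratio $4+\eps$ for both.

A \emph{unit disk graph} (UDG) is given by a set $P$ of $n$ points in the plane. We scale the plane so that two points are \emph{adjacent} when their distance is at most $1$. The graph may have quadratically many edges, so our algorithms work on the coordinates. The two problems are the following.
\begin{itemize}
\item \emph{Maximum-weight independent set} (WIS): the points have real weights, and we seek a heaviest set of pairwise non-adjacent points.
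\item \emph{Minimum dominating set} (DS): we seek a smallest subset of $P$ that has a point within distance $1$ of every point of $P$.
\end{itemize}

The shifting strategy of Hochbaum and Maass~\cite{shifting} reduces both problems to instances of constant diameter, at the cost of a factor $1+\eps$. Solving those instances exactly gives polynomial-time approximation schemes~\cite{hunt,matsui}. The exponents of these schemes grow with $1/\eps$, which is unavoidable under standard complexity assumptions~\cite{marx,caceres}. The method of~\cite{source} instead replaces each instance by a \emph{coreset}, a subset of constant size that still contains a good solution.

For the DS, a maximal independent set is a $5$-approximation~\cite{marathe}, and local improvements give the ratio $44/9$ in $O(n\log n)$ time~\cite{sub5}. To our knowledge, the ratio $4+\eps$ of~\cite{source} has remained the best one in near-linear time. Smaller ratios have been far more expensive. For example, Carmi \emph{et al.}~\cite{carmi} obtain the ratio $4$ in $O(n^6\log n)$ time and the ratio $3$ in $O(n^{11}\log n)$ time.

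For the WIS, Matsui~\cite{matsui} obtained the ratio $1+2/\sqrt3+\eps<2.16$ in quadratic time. Das, da Fonseca and Jallu~\cite{dfj} reduced the time to $O(n\log^3 n)$, or $O(n\log^2 n)$ without weights. The ratio $2$ is known in $O(n^2\,\mathrm{polylog}\,n)$ time~\cite{dfj}, and in $O(n^2)$ time without weights~\cite{nandy}. In linear time, the best ratios we know of are $4+\eps$~\cite{source} and, without weights, $3$~\cite{marathe}.

\paragraph{Our results.}
We give $(2+\eps)$-approximations in $O(n)$ time for the WIS (Theorem~\ref{t:WIS}) and for the DS (Theorem~\ref{t:DS}). Table~\ref{t:table} compares them with earlier work. As in~\cite{source}, we use the real-RAM with the floor function and constant-time hashing, and $\eps>0$ is a constant. Those two operations serve only to distribute the points among unit squares. Everything else is deterministic and applies only arithmetic and comparisons to the input.

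We also show that a ratio below $2$ requires $\Omega(n\log n)$ operations in the algebraic computation tree model, already for constant diameter (Theorem~\ref{t:lower}). For constant diameter our algorithms belong to that model, so there the threshold for linear time is exactly $2$.

\begin{table}[t]
\begin{center}
\begin{small}
\begin{tabular}{l|ll|ll}
 & WIS & & DS & \\
\hline
\rule{0pt}{3ex}earlier ratio, $O(n)$ time & $4+\eps$ & \cite{source} & $4+\eps$ & \cite{source}\\
earlier ratio, $O(n\,\mathrm{polylog}\,n)$ time & $2.16$ & \cite{dfj} & $4+\eps$ & \cite{source}\\
new ratio, $O(n)$ time & $2+\eps$ & Sec.~\ref{s:WIS} & $2+\eps$ & Sec.~\ref{s:DS}\\
ratios needing $\Omega(n\log n)$ algebraic operations & $<2$ & Sec.~\ref{s:lower} & $<2$ & Sec.~\ref{s:lower}
\end{tabular}
\end{small}
\end{center}
\caption{\label{t:table}Approximation ratios for UDGs.}
\end{table}

The two algorithms share a coreset (Section~\ref{s:method}), but their analyses are different. For the WIS, we split a plane digraph into two acyclic parts. For the DS, we prove a Helly-type statement: if any $m(k)$ points of a set of constant diameter can be covered by $k$ unit disks from a given family, then the whole set can be covered by $2k$ of them. The hidden constants are Ramsey numbers, so the results are of theoretical interest only. Section~\ref{s:conclusion} lists what remains open.

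\section{The Ramsey coresets method}\label{s:method}

We keep the outline of~\cite{source}: shift a grid, compute a coreset in each cell, and search the coreset exhaustively. The coresets of~\cite{source} approximate each point of an optimal solution by a few nearby points. Ours places the whole solution in the middle of a regular sequence of tuples. The solution itself may be absent from the coreset, but the other terms of the sequence reveal which ways of moving it are safe.

The closest precedent is the theorem of B\'ar\'any and Lehel~\cite{barany} that a finite point set is covered by the boxes spanned by pairs from a subset of constant size. The use of fractional covers and sampling to find such subsets appears in~\cite{abkkw,palvolgyi}. Our regular sequences are a finite version of the indiscernible sequences of model theory. The linear-time construction adapts Clarkson's sampling technique~\cite{clarkson} and its derandomization~\cite{cm}.

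\paragraph{Definitions.}
Fix positive integers $k$ and $N$, an angle $0<\theta\le 1/10$, and a finite set of \emph{labels}. These are the \emph{parameters}, and they are constants. Every input point has a label. Partition the nonzero vectors into a constant number of half-open \emph{sectors} of angle at most $\theta$. The \emph{type} of a sequence of points $(p_1,\dots,p_s)$, with $s\le4$, records:
\begin{itemize}
\item the label of each point;
\item for all $a,b$, whether $\|p_b-p_a\|\le1$, whether $p_b-p_a=0$, and, if it is nonzero, the sector of $p_b-p_a$;
\item for all $a,b,c,d$, the sign of $\det(p_b-p_a,\,p_d-p_c)$.
\end{itemize}

We consider arrays of points with $k$ rows and linearly ordered columns. Entries may repeat, and $v_i$ denotes the entry in row $v$ and column $i$. An array is \emph{homogeneous} if, for all $s\le4$ and all rows $v^1,\dots,v^s$ (not necessarily distinct), the type of $(v^1_{i_1},\dots,v^s_{i_s})$ is the same for all $i_1<\dots<i_s$. Nothing is required of two entries in the same column. In a homogeneous array, each row $v$ has a single label. The row is either constant, or all its differences $v_j-v_i$ with $i<j$ lie in one sector, called the \emph{sector of $v$}.

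A \emph{frame from} a set $S$ is an array with entries in $S$ and columns $-N,\dots,-1$, $1,\dots,N$. A frame \emph{encloses} a $k$-tuple $o$ if inserting $o$ as column $0$ produces a homogeneous array. A subset $Q\subseteq P$ is a \emph{Ramsey coreset} of $P$ if every tuple in $P^k$ is enclosed by some frame from $Q$.

\begin{lem}\label{l:fractional}
There is a constant $c\in(0,1]$, depending only on the parameters, with the following property. For every finite nonempty set $S$, there is a probability distribution on the frames from $S$ under which each tuple of $S^k$ is enclosed with probability at least $c$.
\end{lem}
\begin{proof}
By Ramsey's theorem, there is a constant $L$ such that any array with $L$ columns has $2N+1$ columns that form a homogeneous array. Let $c=1/\binom{L}{2N+1}$, and let $\mu$ be any distribution on $S^k$. Draw $L$ columns independently from $\mu$. By the union bound and symmetry, $2N+1$ independent columns form a homogeneous array with probability at least $c$. Fixing all but the middle column in the best way, we obtain a frame that encloses a $\mu$-random tuple with probability at least $c$. The minimax theorem finishes the proof.
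\end{proof}

The construction uses three standard tools; see~\cite{chazelle,cm,lectures}.
\begin{enumerate}
\item[(A)] Given $g$ planes in $\mathbb{R}^3$, any box can be partitioned into $O(g^3)$ relatively open simplices, of dimensions $0$ to $3$, each contained in one face of the arrangement.
\item[(B)] Given $n$ points in $\mathbb{R}^3$ and $r\ge2$, one can compute deterministically in $n\,r^{O(1)}$ time a \emph{$(1/r)$-net} of size $r^{O(1)}$. This is a subset that meets every relatively open simplex containing more than $n/r$ of the points.
\item[(C)] Suppose we are given a rational distribution on a finite set, $h$ subsets of that set, $\delta>0$, and an integer $s\ge C\delta^{-2}\log(2h)$, where $C$ is an absolute constant. One can compute deterministically, in time polynomial in $s$ and the input size, a list of $s$ elements in which the frequency of each subset is within $\delta$ of its probability.
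\end{enumerate}

\begin{thm}\label{t:coreset}
For fixed parameters, a Ramsey coreset of size $O(1)$ of a set $P$ of $n$ labeled points can be computed deterministically in $O(n)$ time on the real-RAM.
\end{thm}
\begin{proof}
Consider a sequence of at most four points, one of which is a variable point $p$, while the others are entries of a frame $F$. Its type is determined by the label of $p$ and the position of $p$ relative to $O(1)$ lines and circles, because each determinant is an affine function of $p$. Collecting these curves over all such sequences, we associate $O(1)$ lines and circles with $F$.

Call two points \emph{equivalent} for a list of frames if they have the same label and the same position relative to all the associated curves. Each sequence in the definition of homogeneity has at most one entry from column $0$. Hence replacing the entries of a tuple by equivalent points does not change which frames of the list enclose it. The lifting $(x,y)\mapsto(x,y,x^2+y^2)$ maps lines and circles into planes. By (A), for a list of $g$ frames there are $O(g^3)$ simplices that contain all lifted points, such that two points with the same label and in the same simplex are equivalent.

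We describe a recursive procedure $\Build(S,j)$, for nonempty $S\subseteq P$ and $j\ge j_0$, with the following guarantee:
\begin{quote}
it returns a list of $8^j$ frames from $S$ such that every tuple of $S^k$ is enclosed by at least a fraction $c-4\cdot2^{-j}$ of the list.
\end{quote}
We use a large constant $b$, and then take $j_0$ large enough. No implied constant in the description below depends on $j_0$. Once $4\cdot2^{-j_0}<c$, the entries of the frames returned by $\Build(P,j_0)$ form the desired coreset.

If $|S|\le2^{bj}$, there are $2^{O(j)}$ frames and tuples. Find a distribution as in Lemma~\ref{l:fractional} by solving a linear program with a $0/1$ matrix. Then apply (C) with $\delta=2^{-j}$, $h=|S|^k$ and $s=8^j$. This takes $2^{O(j)}$ time.

Otherwise, let $r=2^{14j}$. For each label, compute a $(1/r)$-net of the lifted points of $S$ with that label, and let $S_0\subseteq S$ be the union of these nets. For $i=1,\dots,R$, where $R=k2^j$, do the following.
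\begin{enumerate}
\item Compute $\FF_i=\Build(S_{i-1},j+1)$.
\item Let $V_i$ be the set of points of $S$ that are equivalent, for $\FF_i$, to no point of $S_{i-1}$.
\item Set $S_i=S_{i-1}\cup V_i$.
\end{enumerate}
The sets $V_i$ are pairwise disjoint, so a tuple $o\in S^k$ has entries in at most $k$ of them. For every other $i$, the entries of $o$ are equivalent to points of $S_{i-1}$, and therefore $o$ is enclosed by at least a fraction $c-2\cdot2^{-j}$ of $\FF_i$. In the concatenation of $\FF_1,\dots,\FF_R$, the fraction of frames enclosing $o$ is thus at least $c-3\cdot2^{-j}$. The concatenation defines $2^{O(j)}$ equivalence classes of points, and hence $2^{O(j)}$ classes of tuples. Apply (C) with one subset for each class of tuples, $\delta=2^{-j}$ and $s=8^j$, and return the result. The guarantee holds.

It remains to bound the time. The list $\FF_i$ defines $O(2^{9j})$ simplices. If one of them contains a point of $V_i$, then it contains no point of $S_0$ with the same label, so it contains at most $|S|/r$ points with that label. Hence $|V_i|=O(2^{-5j})|S|$. For large $b$ and $j_0$, it follows that
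\[
|S_i|\le 2^{O(j)}+O(2^{-4j})|S|\le 8^{-j}|S|,
\]
where the first term bounds $|S_0|$ and does not depend on $b$. Let $n_j$ be the total size of the sets in the calls with second argument $j$. Then $n_{j_0}=n$ and $n_{j+1}\le k2^j8^{-j}n_j\le2^{-j}n_j$. Apart from its recursive calls, $\Build(S,j)$ takes $2^{O(j)}|S|$ time. The total time is
\[
\sum_{j\ge j_0}2^{O(j)}n_j\;\le\; n\sum_{j\ge j_0}2^{O(j)-(j_0+\dots+(j-1))}\;=\;O(n).\qedhere
\]
\end{proof}

\section{WIS on UDGs}\label{s:WIS}

We first treat inputs of constant diameter and then apply the shifting strategy. Suppose an independent set is column $0$ of a homogeneous array. We would like to replace each of its points by another entry of the same row, and the possible conflicts form a digraph on the rows. For distinct rows $u$ and $v$, write $v\to u$ if $v_j$ is adjacent to $u_i$ whenever $i<j$. By homogeneity, if $v\not\to u$, then no such pair is adjacent.

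As in~\cite{source}, the conflicts can be drawn without crossings. There, four colors are needed to remove all conflicts. Here it is enough to remove the directed cycles, and two colors suffice.

\begin{lem}\label{l:acyclic}
Let $\theta=1/(10k^2)$, $\delta=\theta/10$ and $N\ge4$. Consider a homogeneous array with at most $k$ rows and with columns $-N,\dots,N$. Suppose that every row has diameter at most $\delta$ and that the entries of column $0$ are pairwise non-adjacent. Then the rows can be partitioned into two classes, neither of which contains a directed cycle.
\end{lem}
\begin{proof}
If $v\to u$, then $v_1$ is adjacent to $u_0$ and $v_0$ is adjacent to $u_{-1}$. So neither row is constant, and $1<\|u_0-v_0\|\le1+\delta\le1.01$. Draw each arc $v\to u$ as the segment $v_0u_0$. No segment passes through a third vertex. No two segments cross, since a convex quadrilateral with all sides longer than $1$ has a diagonal longer than $\sqrt2$. By the law of cosines, two distinct segments with a common endpoint form an angle greater than $\pi/4$.

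Choose the coordinate axes so that the closure of no row's sector contains a horizontal vector, and every segment $u_0v_0$ makes an angle of at least $\theta$ with the vertical. This is possible because the excluded directions have measure at most $k\theta+2\theta\binom k2<\pi$. A non-constant row is \emph{rising} if its sector points upward, and \emph{falling} otherwise. The rising rows form one class and all other rows form the second. We show that every directed cycle has both a rising and a falling row.

\emph{Cycles of length two.} Suppose $v\to u$ and $u\to v$. For this case only, use coordinates in which $u_0-v_0$ points along the positive first axis. The points $v_{-1}$ and $v_1$ are adjacent to $u_0$, but $v_0$ is not, so both have a larger first coordinate than $v_0$. Thus $v_0-v_{-1}$ has a negative first coordinate and $v_1-v_0$ has a positive one. The sector of $v$ therefore contains $(0,1)$ or $(0,-1)$. In the same way, $u_0-u_{-1}$ has a positive first coordinate, $u_1-u_0$ has a negative one, and the sector of $u$ contains $(0,1)$ or $(0,-1)$.

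Suppose both sectors contain the same one of these vectors, which by reflection we may take to be $(0,1)$. Define the \emph{tilt} of a vector $(\alpha,\beta)$ with $\beta>0$ to be $\alpha/\beta$. Tilts are compared by the sign of a determinant. By homogeneity, the tilts of the steps $v_{i+1}-v_i$ increase with $i$, and they are negative for $i<0$ and positive for $i\ge0$. The steps of $u$ have the opposite signs. Consequently $v_{-3}-v_{-4}$ has a smaller tilt than $u_{-1}-u_{-2}$, whereas $v_2-v_1$ has a larger tilt than $u_4-u_3$. The sequences $(v_{-4},v_{-3},u_{-2},u_{-1})$ and $(v_1,v_2,u_3,u_4)$ then have different types, a contradiction. So the two sectors contain opposite vectors, and one row is rising while the other is falling.

\emph{Longer cycles.} Suppose a simple directed cycle lies within one class. By the previous case, it has length at least three and none of its arcs has a reverse. It is drawn as a simple polygon. Let $v_0$ be its leftmost vertex, with $u\to v\to u'$ on the cycle. The point $u'_0$ is adjacent to $v_1$ but not to $v_{-1}$, and $u_0$ is adjacent to $v_{-1}$ but not to $v_1$. Writing $q=(v_{-1}+v_1)/2$ and $(\alpha,\beta)=v_1-v_{-1}$, we get
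\[
\langle(\alpha,\beta),\,u'_0-q\rangle>0>\langle(\alpha,\beta),\,u_0-q\rangle .
\]
Since $\|q-v_0\|\le\delta$, replacing $v_0$ by $q$ turns each of the vectors $u_0-v_0$ and $u'_0-v_0$ by less than $\theta$. So $u_0-q$ and $u'_0-q$ point to the right, and their slopes $\sigma$ and $\sigma'$ are ordered like the slopes of the two polygon edges. The inequalities become $\alpha+\beta\sigma'>0>\alpha+\beta\sigma$, so $\beta$ has the sign of $\sigma'-\sigma$. Hence the leftmost row is rising if the polygon runs clockwise, and falling if it runs counterclockwise.

Rotating the plane by $\pi$ preserves the orientation of the polygon, exchanges left and right, and exchanges rising and falling. So the rightmost row is of the opposite kind to the leftmost one, a contradiction.
\end{proof}

\begin{thm}\label{t:constWIS}
For a set $P$ of $n$ weighted points with $\diam(P)=O(1)$, a $(2+\eps)$-approximation to the WIS can be computed deterministically in $O(n)$ time on the real-RAM. If all weights are equal, the ratio is $2$.
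\end{thm}
\begin{proof}
Let $k=O(1)$ bound the size of an independent set, and let $\eta\in(0,1)$ satisfy $2(1+\eta)/(1-\eta)\le2+\eps$. We may assume that the largest weight $W$ is positive. Discard the points of weight less than $\eta W/k$, which lowers the optimal weight $\OPT$ by at most $\eta W\le\eta\,\OPT$. Divide the remaining weights into $O(1)$ classes, within each of which they differ by a factor of at most $1+\eta$.

Take $\theta$ and $\delta$ as in Lemma~\ref{l:acyclic}, and let $N=\max(k,4)$. Cover the bounding box of $P$ by $O(1)$ grid cells of diameter at most $\delta$. Label each point with its cell and its weight class. Compute a Ramsey coreset $Q$ by Theorem~\ref{t:coreset}, and return a heaviest independent subset of $Q$, found by exhaustive search. The time is $O(n)$.

For the analysis, pad a heaviest independent set of the remaining points to a $k$-tuple, enclose it by a frame from $Q$, and delete the padding rows. By Lemma~\ref{l:acyclic}, some acyclic class of rows carries weight at least $(1-\eta)\OPT/2$ in column $0$. Give the rows $v$ of this class distinct indices $t(v)\in\{1,\dots,k\}$ such that $v\to u$ implies $t(v)<t(u)$. If $t(u)<t(v)$, then $v\not\to u$, so $v_{t(v)}$ and $u_{t(u)}$ are not adjacent. The points $v_{t(v)}$ therefore form an independent subset of $Q$. Each is in the weight class of the corresponding $v_0$, so their total weight is at least $(1-\eta)\OPT/(2(1+\eta))\ge\OPT/(2+\eps)$. With equal weights, neither discarding nor rounding causes any loss.
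\end{proof}

The passage to arbitrary diameter is the usual one~\cite{shifting,hunt,source}.

\begin{thm}\label{t:WIS}
For any set $P$ of $n$ weighted points in the plane, a $(2+\eps)$-approximation to the WIS can be computed in $O(n)$ time on the real-RAM with the floor function and constant-time hashing, and in $O(n\log n)$ time without them.
\end{thm}
\begin{proof}
Choose an integer $K\ge2$ with $(2+\eps/2)\,K^2/(K-1)^2\le2+\eps$. Distribute the points among the unit squares $[a,a+1)\times[b,b+1)$ with $a,b\in\mathbb{Z}$. There are $K^2$ shifted grids whose cells are $K\times K$ blocks of unit squares. For each grid, delete the points in the top row and the rightmost column of unit squares of every block. Surviving points in different blocks are not adjacent. Apply Theorem~\ref{t:constWIS} with $\eps/2$ to each nonempty block and take the union of the solutions. Return the heaviest of the $K^2$ unions.

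Every point survives in $(K-1)^2$ grids, so the average weight of the unions is at least
\[
\frac{(K-1)^2}{K^2}\cdot\frac{\OPT}{2+\eps/2}\ge\frac{\OPT}{2+\eps}.
\]
The subproblems have total size $O(n)$, and they are formed in $O(n)$ time with the floor function and hashing. Without these operations, sort the points along each axis and shrink every gap longer than $2$ to length $2$. This preserves the graph and confines the points to a square of side $2n$, where binary search and sorting form the subproblems in $O(n\log n)$ time.
\end{proof}

\section{DS for UDGs}\label{s:DS}

Let $D(p)$ be the closed disk of radius $1$ centered at $p$. A set or tuple of points \emph{dominates} the points in the union of its disks and \emph{misses} all others. Following~\cite{source}, we solve the \emph{partial} dominating set problem (PDS): given $P'\subseteq P$, find a smallest subset of $P$ that dominates $P'$.

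We will see that a Ramsey coreset can dominate any bounded number of points of $P'$ with no more centers than the optimum uses. Most of this section proves the following lemma, which turns that local property into a global one.

\begin{lem}\label{l:helly}
For all $k\ge1$ and $\Delta>0$ there is an integer $m$ with the following property. Let $P'$ and $Q$ be finite nonempty sets in the plane with $\diam(Q)\le\Delta$. If every set of at most $m$ points of $P'$ is dominated by at most $k$ points of $Q$, then $P'$ is dominated by at most $2k$ points of $Q$.
\end{lem}

The first step produces many tuples that almost dominate $P'$. It combines minimax and nets in the manner of Alon and Kleitman~\cite{ak} with a counting argument like Matou\v{s}ek's~\cite{frachelly}.

\begin{lem}\label{l:misses}
For all $k$ and $M_0$ there is an integer $m$ such that, under the domination hypothesis of Lemma~\ref{l:helly}, there is a sequence of $M_0$ tuples from $Q^k$ in which every point of $P'$ is missed at most twice.
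\end{lem}
\begin{proof}
Let $L\ge M_0$ be large in terms of $k$ and $M_0$, and let $\eta=1/(2L)$. Complements of unions of $k$ disks have VC-dimension bounded in terms of $k$. By the $\eps$-net theorem~\cite{hw}, there is $m=m(k,\eta)$ such that, for any distribution on $P'$, some set of at most $m$ points of $P'$ meets every such complement of probability at least $\eta$. A tuple of $Q^k$ dominating that set misses a random point with probability less than $\eta$. By the minimax theorem, there is a distribution on $Q^k$ under which each point of $P'$ is missed with probability at most $\eta$.

Draw $L$ tuples independently from this distribution, and let $I(p)$ be the set of indices of the tuples that miss $p$. If the lemma fails, then some $p\in P'$ is always missed by three of the first $M_0$ tuples. Choose $p$ as a function of these tuples. With probability at least $1-L\eta=1/2$, no later tuple misses it. So, with probability at least $1/2$, some set $I(p)$ has at least three elements and is contained in $\{1,\dots,M_0\}$.

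By symmetry, this probability is unchanged if $\{1,\dots,M_0\}$ is replaced by a uniformly random set of $M_0$ indices. An arrangement of $kL$ circles has $O(k^2L^2)$ faces of all dimensions, which bounds the number of distinct sets $I(p)$. The probability is therefore $O(k^2L^2(M_0/L)^3)$, which is less than $1/2$ for large $L$.
\end{proof}

\paragraph{Making the sequence regular.}
Regard the $M_0$ tuples as the columns of an array. Let $\delta=\theta=1/1000$, and label the points of $Q$ by the cells of diameter at most $\delta$ of a grid on its bounding box. By Ramsey's theorem, we may pass to a homogeneous subarray, which is as long as we wish if $M_0$ is large in terms of $k$ and $\Delta$.

For each non-constant row $v$, fix orthonormal coordinates in which the entries $v_i=(a_i,b_i)$ are within distance $\delta$ of the origin and all differences $v_j-v_i$ with $i<j$ are within angle $\delta$ of the positive $x$-axis. Reversing the $y$-axis gives a second such system. We call these two systems the \emph{sides} of $v$. All triples of entries of $v$ have the same orientation, so on at least one side the polygonal line through the entries is concave, possibly straight. Call one such side \emph{outer} and the other side \emph{inner}.

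The following notation refers to a fixed side of a fixed row $v$. For $|x|\le1/10$, let
\[
f_i(x)=b_i+\sqrt{1-(x-a_i)^2}.
\]
A point $(x,y)$ with $|x|\le1/10$ and $y>1/2$ belongs to $D(v_i)$ exactly when $y\le f_i(x)$. The second derivative of $\sqrt{1-s^2}$ lies in $[-2,-1]$ for $|s|\le0.11$. Hence, for $i<j$,
\begin{equation}\label{eq:deriv}
f_i''\le-1\qquad\text{and}\qquad a_j-a_i\le(f_j-f_i)'\le2(a_j-a_i).
\end{equation}
The graphs of $f_i$ and $f_j$ cross at a single point $z_{ij}$, whose abscissa we denote by $x_{ij}$. Explicitly,
\begin{equation}\label{eq:z}
z_{ij}=v_i+(\sin\varphi_{ij},\cos\varphi_{ij}),\qquad \varphi_{ij}=\psi_{ij}+\arcsin\bigl(\|v_j-v_i\|/2\bigr),
\end{equation}
where $\psi_{ij}$ is the clockwise angle from the $x$-axis to $v_j-v_i$. Note that $|\varphi_{ij}|\le2\delta$, and that $f_j(x)>f_i(x)$ exactly when $x>x_{ij}$. For $l<l'<r'<r$, define the \emph{gap}
\[
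G(l,l',r',r)=\bigl\{(x,y):|x|\le1/10,\ \max(f_l(x),f_r(x))<y\le\min(f_{l'}(x),f_{r'}(x))\bigr\}.
\]

Apply Ramsey's theorem once more, keeping the coordinate systems, and obtain an array with columns $1,\dots,M$, where $M=3k+30$. We require that, for every side of every non-constant row and for every row $u$, the truth of each statement below depends only on the relative order of its indices, which are assumed distinct:
\begin{enumerate}
\item[(H1)] $x_{ij}<x_{jh}$; \ $a_h-a_j\ge a_j-a_i$ \ (for $i<j<h$);
\item[(H2)] $x_{lr}-x_{l'r'}\ge4(a_r-a_l)$; \ $x_{lr}-x_{l'r'}\le-4(a_r-a_l)$ \ (for $l<l'<r'<r$);
\item[(H3)] $z_{lr}\in D(u_i)$;
\item[(H4)] $D(u_i)$ meets $G(l,l',r',r)$; \ $D(u_i)$ contains $G(l,l',r',r)$.
\end{enumerate}
The number of colors depends only on $k$, so $M_0$ and $m$ depend only on $k$ and $\Delta$. Every point of $P'$ is still missed by at most two columns.

A side is \emph{active} if $x_{ij}<x_{jh}$ for all $i<j<h$. A point of $G(l,l',r',r)$ has its abscissa strictly between $x_{ll'}$ and $x_{l'r}$, with $x_{ll'}$ the smaller, so a side with a nonempty gap is active. On an active side, the identity $f_h-f_i=(f_h-f_j)+(f_j-f_i)$ gives $x_{ij}<x_{ih}<x_{jh}$. That is, $x_{ij}$ increases strictly in each index.

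It follows that, on an active side, $G(l,l',r',r)$ is a connected region over the interval $x_{lr'}<x<x_{l'r}$. It is bounded by four short arcs of unit circles, it has \emph{corners} $z_{lr'}$, $z_{l'r'}$, $z_{l'r}$, $z_{lr}$, and it contains the corner $z_{l'r'}$. We use the elementary fact that a disk of radius $1$ containing two points also contains every minor arc of radius $1$ joining them. In particular, \emph{a disk $D(p)$ that contains the four corners contains the gap}.

With respect to an active side, a row $u$ is \emph{early}, \emph{middle}, or \emph{late} if $z_{lr}\in D(u_i)$ holds for $i<l<r$, for $l<i<r$, or for $l<r<i$, respectively. A row may have several of these properties, and by (H3) each can be checked on a single triple of indices. The row $v$ itself is neither early nor late, since $x_{il}<x_{lr}$ for $i<l$ and $x_{lr}<x_{ri}$ for $i>r$.

\begin{lem}\label{l:early}
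Suppose $D(u_i)$ meets a gap $G(l,l',r',r)$ of an active side. If $i<l$, then $u$ is early. If $i>r$, then $u$ is late.
\end{lem}
\begin{proof}
By symmetry, let $i<l$. If $D(u_i)$ contains the gap, then it contains $z_{l'r'}$, and $u$ is early. Otherwise, by (H4) and connectedness, the circle $\partial D(u_1)$ meets all the $\binom{M-3}{2}$ gaps $G(l,l+1,r,r+1)$ with $2\le l$ and $l+2\le r\le M-1$.

For fixed $x$ the sequence $f_j(x)$ is unimodal in $j$, because $f_{j+1}(x)>f_j(x)$ exactly when $x>x_{j,j+1}$, and these thresholds increase. So a point of $G(l,l+1,r,r+1)$ belongs to $D(v_j)$ exactly for $l<j\le r$, and different gaps give different sets of indices. But the $M$ circles $\partial D(v_j)$ cut $\partial D(u_1)$ into at most $4M$ points and open arcs, on each of which this set is constant. Since $\binom{M-3}{2}>4M$, we have a contradiction.
\end{proof}

The next lemma shows that outer sides cause no difficulty. This is where the curvature of the disks is used.

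\begin{lem}\label{l:outer}
For an active outer side, either every early row is middle, or every late row is middle.
\end{lem}
\begin{proof}
We begin with a sufficient condition for the first alternative. Given indices $l+1<l'<r'<r<r''$, put
\[
A=x_{lr}-x_{l'r'},\qquad B=x_{l'r''}-x_{lr},\qquad g=x_{l'r}-x_{lr},
\]
so that $0<g<B$. We claim that every early row is middle if
\begin{equation}\label{eq:AB}
AB\ge4(a_r-a_l)\,g.
\end{equation}
Indeed, in this case $A>0$, so $x_{lr}$ lies between $x_{l'r'}$ and $x_{l'r''}$. By~(\ref{eq:deriv}), the point $z_{lr}$ lies below the graph of $f_{l'}$, at vertical distance $f_{l'}(x_{lr})-f_r(x_{lr})\le2(a_r-a_l)g$. At the same abscissa, the chord $z_{l'r'}z_{l'r''}$ lies at least $AB/2$ below that graph, again by~(\ref{eq:deriv}). So $z_{lr}$ is between the chord and its arc. If $u$ is early, then $D(u_{l+1})$ contains both ends of the chord, and hence it contains $z_{lr}$. Thus $u$ is middle, as claimed.

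Reversing the order of the columns and the direction of the $x$-axis keeps the side concave and active. It exchanges early and late, and it exchanges the two inequalities of (H2). If the first inequality of (H2) holds, then~(\ref{eq:AB}) holds because $B>g$. If the second holds, the symmetric argument shows that every late row is middle. We may therefore assume that
\begin{equation}\label{eq:small}
|x_{lr}-x_{l'r'}|<4(a_r-a_l)\qquad\text{for all }l<l'<r'<r.
\end{equation}
By (H1) and the same symmetry, we may also assume that $a_h-a_j\ge a_j-a_i$ for all $i<j<h$. The numbers $s_i=a_i-a_1$ then satisfy $s_{i+1}\ge2s_i$.

Let $i<j<h$. Concavity gives $\psi_{ih}\ge\psi_{ij}$, and projecting on the direction of $v_j-v_i$ gives $\|v_h-v_i\|-\|v_j-v_i\|\ge(a_h-a_j)\cos2\delta$. By~(\ref{eq:z}),
\begin{equation}\label{eq:speed}
x_{ih}-x_{ij}\ge(\varphi_{ih}-\varphi_{ij})\cos2\delta\ge\frac{\cos^2 2\delta}{2}\,(a_h-a_j)\ge\frac{s_h-s_j}{3}.
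\end{equation}
For $r\ge6$, inequality~(\ref{eq:small}) places both $x_{1,r}$ and $x_{3,r}$ within $4s_r$ of $x_{4,5}$, so $x_{3,r}-x_{1,r}<8s_r$.

Now take $(l,l',r',r,r'')=(1,3,6,15,24)$. We have $s_{15}\ge512s_6$, $s_{24}\ge512s_{15}$ and $g<8s_{15}$. By~(\ref{eq:speed}),
\begin{align*}
A&=(x_{1,15}-x_{1,6})-(x_{3,6}-x_{1,6})\ge(s_{15}-s_6)/3-8s_6\ge s_{15}/4,\\
B&\ge x_{3,24}-x_{3,15}\ge(s_{24}-s_{15})/3\ge128s_{15}.
\end{align*}
Thus $AB\ge32s_{15}^2>4s_{15}\,g$, which is~(\ref{eq:AB}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:helly}]
Split the columns into five consecutive blocks $I_1,\dots,I_5$ with $|I_1|=3$, $|I_2|=k$, $|I_3|=k+3$, $|I_4|=k$ and $|I_5|\ge3$. From each row $v$ we select two entries, $v_{t(v)}$ and $v_{t'(v)}$, where $t$ and $t'$ are bijections from the rows to $I_2$ and to $I_4$.

If the inner side of $v$ is active and has both an early row and a late row, fix an early row $e(v)$ and a late row $\ell(v)$ for it. We choose the bijections so that, for every such $v$,
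\begin{equation}\label{eq:clause}
t(e(v))<t(v)\qquad\text{or}\qquad t'(\ell(v))>t'(v).
\end{equation}
To see that this is possible, note that the partial maps $e$ and $\ell$ have no fixed points, and that the cycles of each map are pairwise disjoint. On every cycle of $e$ and on every cycle of $\ell$, join two rows by an edge. The resulting graph is a union of two matchings, so it has a proper coloring in red and blue. Impose the first inequality of~(\ref{eq:clause}) on the red rows and the second on the blue rows. Every cycle of $e$ has a blue row and every cycle of $\ell$ has a red row. Hence both systems of inequalities are acyclic and can be satisfied.

Suppose that the $2k$ selected points miss some $p\in P'$. At least $k+1$ columns of $I_3$ dominate $p$, so there are a row $v$ and indices $j<j'$ in $I_3$ with $p\in D(v_j)\cap D(v_{j'})$. Since $p$ is in neither $D(v_{t(v)})$ nor $D(v_{t'(v)})$, the row is not constant. Write $p=(x,y)$ in the coordinates of $v$, and note that $1-\delta<\|p\|\le1+\delta$. The point $p$ is closer to $v_j$ than to $v_{t(v)}$ and to $v_{t'(v)}$. The two bisectors pass within $\delta$ of the origin and are within angle $\delta$ of the vertical, so $|x|<3\delta$, and therefore $|y|>1/2$. Consequently, on one of the two sides of $v$,
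\[
p\in G=G(t(v),j,j',t'(v)).
\]
That side is active. Some column of $I_1$ and some column of $I_5$ dominate $p$, so by Lemma~\ref{l:early} the side has an early row and a late row.

If the side is inner, then by~(\ref{eq:clause}) a selected point of row $e(v)$ or of row $\ell(v)$ dominates all four corners of $G$.

If the side is outer, then by Lemma~\ref{l:outer} and symmetry we may assume that some row $u$ is both early and middle. Since $u\ne v$, we have $t(u)\ne t(v)$, and also $t(u)<j$. For each corner $z_{lr}$ of $G$, it follows that $t(u)<l$ or $l<t(u)<r$. So $u_{t(u)}$ dominates all four corners.

In both cases a selected point dominates $G$, and hence $p$, a contradiction.
\end{proof}

We can now state the algorithm for constant diameter.

\begin{thm}\label{t:constDS}
For sets $P'\subseteq P$ with $|P|=n$ and $\diam(P)=O(1)$, a $2$-approximation to the PDS can be computed deterministically in $O(n)$ time on the real-RAM.
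\end{thm}
\begin{proof}
Assume $P'\neq\emptyset$. A maximal independent subset of $P'$ dominates $P'$, so the optimal size $k^*$ is at most a constant $k_0$. Let $m$ be large enough for Lemma~\ref{l:helly} for every $k\le k_0$, with $\Delta$ the bound on $\diam(P)$. Label each point by whether it belongs to $P'$. Compute a Ramsey coreset $Q$ with $k_0+m$ rows, $N=1$ and $\theta=1/10$. Test each of the $O(1)$ subsets of $Q$ against $P'$, and return a smallest one that dominates $P'$. The time is $O(n)$.

Let $W\subseteq P'$ have at most $m$ points. List an optimal solution and the points of $W$ in separate rows of one tuple, padded if necessary, and enclose it by a frame from $Q$. Consider a row $u$ that holds a point $u_0\in W$. The entry $u_{-1}$ has the same label, so it belongs to $P'$. It is therefore dominated by $v_0$, for one of the $k^*$ rows $v$ that hold the optimal solution. The pairs $(u_{-1},v_0)$ and $(u_0,v_1)$ have the same type, so $v_1$ dominates $u_0$. Hence the $k^*$ points $v_1\in Q$ dominate $W$. By Lemma~\ref{l:helly}, at most $2k^*$ points of $Q$ dominate $P'$.
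\end{proof}

\begin{thm}\label{t:DS}
For any sets $P'\subseteq P$ in the plane with $|P|=n$, a $(2+\eps)$-approximation to the PDS can be computed in $O(n)$ time on the real-RAM with the floor function and constant-time hashing, and in $O(n\log n)$ time without them. Taking $P'=P$ gives the same result for the DS.
\end{thm}
\begin{proof}
Choose an integer $K$ with $2(K+2)^2/K^2\le2+\eps$, and use the $K^2$ grids from the proof of Theorem~\ref{t:WIS}. For a block $C$, let $C^+$ consist of $C$ and the surrounding layer of unit squares. For each block that meets $P'$, apply Theorem~\ref{t:constDS} to $P'\cap C\subseteq P\cap C^+$. Take the union of the solutions in each grid, and return the smallest union.

If $D^*$ is an optimal solution, then $D^*\cap C^+$ dominates $P'\cap C$. So the solution for $C$ has at most $2|D^*\cap C^+|$ points. Over all the grids, each point lies in exactly $(K+2)^2$ regions $C^+$. The average size of the unions is thus at most $2|D^*|(K+2)^2/K^2\le(2+\eps)|D^*|$. The running time is bounded as in Theorem~\ref{t:WIS}.
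\end{proof}

\section{A lower bound for ratios below 2}\label{s:lower}

An algorithm with ratio below $2$ must decide whether the optimum equals $1$. We show that this takes superlinear time, by adapting the classical lower bound for the diameter of a planar point set~\cite{ps}. We use Ben-Or's theorem~\cite{benor}: an algebraic computation tree that decides membership in a subset of $\mathbb{R}^n$ with $h$ connected components has depth at least $\gamma\log h-O(n)$, for an absolute constant $\gamma>0$.

\begin{thm}\label{t:lower}
Every algebraic computation tree that approximates the WIS or the DS on $n$-point UDGs with a ratio smaller than $2$ has depth $\Omega(n\log n)$. This holds even for unit weights and point sets of diameter at most $2$.
\end{thm}
\begin{proof}
For a small $\eta>0$ and $t$ in $T=[-1/100,1/100]$, let
\[
p(t)=\frac{1+\eta}{2}\left(\frac{1-t^2}{1+t^2},\ \frac{2t}{1+t^2}\right).
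\]
These points lie on a circle of diameter $1+\eta$. Fix distinct interior points $\tau_1,\dots,\tau_n$ of $T$, and let $q_j=-p(\tau_j)$. The point $p(t)$ is non-adjacent to $q_j$ exactly when $t$ lies in an open interval $J_j$ around $\tau_j$, which shrinks to $\tau_j$ as $\eta\to0$. Choose $\eta<1/100$ so that these intervals have disjoint closures in the interior of $T$, and let $J$ be their union.

Given $(t_1,\dots,t_n)\in T^n$, construct the points $p(t_1),\dots,p(t_n),q_1,\dots,q_n$ with $O(n)$ operations. The points $p(t_i)$ form a clique, and so do the points $q_j$. The independence number is $1$ exactly when $(t_1,\dots,t_n)\in(T\setminus J)^n$, a set with $(n+1)^n$ components.

For the DS, add the point $(1,0)$. It is adjacent to every $p(t_i)$ and to no $q_j$, so only a point $p(t_i)$ can dominate the whole instance. The domination number exceeds $1$ exactly when $(t_1,\dots,t_n)\in J^n$, a set with $n^n$ components.

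In both problems, a solution with ratio below $2$ consists of a single point if and only if the optimum is $1$. Ben-Or's theorem now gives the bound. Instances of other sizes are obtained by repeating a point.
\end{proof}

\section{Conclusion}\label{s:conclusion}

Ramsey coresets reduce the linear-time approximation ratio for the WIS and the DS on UDGs from $4+\eps$ to $2+\eps$. The question in~\cite{source} of beating the ratio $4$ for the WIS in $O(n\log n)$ time thus has a positive answer, even in linear time.

On inputs of constant diameter, the algorithms of Theorems~\ref{t:constWIS} and~\ref{t:constDS} unfold into algebraic computation trees of linear depth, so Theorem~\ref{t:lower} shows that the constant $2$ cannot be lowered in that model. The lower bound extends to algorithms that apply the floor function only to numbers of bounded magnitude, as ours do on the instances of Section~\ref{s:lower}, since such a floor can be simulated by $O(1)$ comparisons. It does not cover unrestricted use of the floor function, or the word-RAM.

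We leave several questions open. Can the ratio be made exactly $2$ in linear time for arbitrary diameter? What is the best ratio attainable in $O(n\,\mathrm{polylog}\,n)$ time, where Theorem~\ref{t:lower} is no obstacle? Is there a coreset with the same guarantees whose size is polynomial in $1/\eps$? Finally, can the method handle the minimum-weight dominating set, whose optimal solutions may have many points even when the diameter is constant?

\begin{thebibliography}{99}
\small
\bibitem{abkkw} N.~Alon, G.~Brightwell, H.~A. Kierstead, A.~V. Kostochka, and P.~Winkler. Dominating sets in $k$-majority tournaments. \emph{J. Combin. Theory Ser. B}, 96, 2006.
\bibitem{ak} N.~Alon and D.~J. Kleitman. Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem. \emph{Adv. Math.}, 96, 1992.
\bibitem{barany} I.~B\'ar\'any and J.~Lehel. Covering with Euclidean boxes. \emph{European J. Combin.}, 8, 1987.
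\bibitem{benor} M.~Ben-Or. Lower bounds for algebraic computation trees. In \emph{Proc. 15th STOC}, 1983.
\bibitem{caceres} M.~C\'aceres, S.~Kisfaludi-Bak, and S.~Odak. Shifting is optimal under Gap-ETH: a lower bound framework for geometric approximation schemes. arXiv:2607.06069, 2026.
\bibitem{carmi} P.~Carmi, G.~K. Das, R.~K. Jallu, S.~C. Nandy, P.~R. Prasad, and Y.~Stein. Minimum dominating set problem for unit disks revisited. \emph{Int. J. Comput. Geom. Appl.}, 25, 2015.
\bibitem{chazelle} B.~Chazelle. \emph{The Discrepancy Method}. Cambridge University Press, 2000.
\bibitem{cm} B.~Chazelle and J.~Matou\v{s}ek. On linear-time deterministic algorithms for optimization problems in fixed dimension. \emph{J. Algorithms}, 21, 1996.
\bibitem{clarkson} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42, 1995.
\bibitem{dfj} G.~K. Das, G.~D. da Fonseca, and R.~K. Jallu. Efficient independent set approximation in unit disk graphs. \emph{Discrete Appl. Math.}, 280, 2020.
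\bibitem{sub5} G.~D. da Fonseca, C.~M.~H. de Figueiredo, V.~G. Pereira de S\'a, and R.~Machado. Efficient sub-5 approximations for minimum dominating sets in unit disk graphs. \emph{Theoret. Comput. Sci.}, 540--541, 2014.
\bibitem{source} G.~D. da Fonseca, V.~G. Pereira de S\'a, and C.~M.~H. de Figueiredo. Shifting coresets: obtaining linear-time approximations for unit disk graphs and other geometric intersection graphs. \emph{Int. J. Comput. Geom. Appl.}, 27, 2017. arXiv:1402.4722.
\bibitem{hw} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2, 1987.
\bibitem{shifting} D.~S. Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{J. ACM}, 32, 1985.
\bibitem{hunt} H.~B. Hunt III, M.~V. Marathe, V.~Radhakrishnan, S.~S. Ravi, D.~J. Rosenkrantz, and R.~E. Stearns. NC-approximation schemes for NP- and PSPACE-hard problems for geometric graphs. \emph{J. Algorithms}, 26, 1998.
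\bibitem{marathe} M.~V. Marathe, H.~Breu, H.~B. Hunt III, S.~S. Ravi, and D.~J. Rosenkrantz. Simple heuristics for unit disk graphs. \emph{Networks}, 25, 1995.
\bibitem{marx} D.~Marx. Efficient approximation schemes for geometric problems? In \emph{Proc. 13th ESA}, 2005.
\bibitem{lectures} J.~Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.
\bibitem{frachelly} J.~Matou\v{s}ek. Bounded VC-dimension implies a fractional Helly theorem. \emph{Discrete Comput. Geom.}, 31, 2004.
\bibitem{matsui} T.~Matsui. Approximation algorithms for maximum independent set problems and fractional coloring problems on unit disk graphs. In \emph{Proc. JCDCG 1998}, LNCS 1763, 2000.
\bibitem{nandy} S.~C. Nandy, S.~Pandit, and S.~Roy. Faster approximation for maximum independent set on unit disk graph. \emph{Inform. Process. Lett.}, 127, 2017.
\bibitem{palvolgyi} D.~P\'alv\"olgyi and A.~Gy\'arf\'as. Domination in transitive colorings of tournaments. \emph{J. Combin. Theory Ser. B}, 107, 2014.
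\bibitem{ps} F.~P. Preparata and M.~I. Shamos. \emph{Computational Geometry: An Introduction}. Springer, 1985.
\end{thebibliography}

\end{document}
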